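\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\vol}{vol}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}

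\title[CLT for the planar non-Hermitian Anderson model]{Central limit theorem for linear eigenvalue statistics of the planar non-Hermitian Anderson model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60B20, 47B80, 60F05, 82B44}
\keywords{Non-Hermitian Anderson model, linear statistics, central limit theorem, principal minors, Aizenman--Wehr argument}

\begin{document}

\begin{abstract}
We study random Schr\"odinger operators with a complex i.i.d.\ potential on a large square, and more generally complex symmetric random matrices of finite range. We prove that linear statistics of their eigenvalues, centred and divided by the square root of the area, have a Gaussian limit. The test function can be the logarithmic potential of any compactly supported signed measure. This covers all compactly supported $C^2$ functions, as well as the log-determinant at every spectral parameter. The result holds at every disorder strength and uses no information on localisation. The proof combines (i) an inequality bounding all minors of a complex symmetric matrix by its principal minors, which shows that cutting the lattice costs only a surface term, with (ii) an Aizenman--Wehr argument applied to the Hoeffding decomposition of the statistic. An example shows that the theorem is false without the symmetry.
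\end{abstract}

\maketitle

\section{Introduction}

Let $\sigma_1,\dots,\sigma_n$ be the eigenvalues of a non-Hermitian random matrix. For a polynomial $f$, the linear statistic $\sum_i f(\sigma_i)$ is a polynomial in the entries and can be studied by counting paths. Such test functions do not determine a measure in the plane, however. Locating the eigenvalues requires non-analytic $f$, and then the statistic is no longer a stable function of the matrix: changing one entry of a Jordan block moves the whole spectrum from the origin to the unit circle.

For matrices with i.i.d.\ entries the fluctuations are nevertheless well understood. Rider and Silverstein~\cite{RS} proved a central limit theorem for analytic $f$, and Rider and Vir\'ag~\cite{RV} treated general $f$ for the Ginibre ensemble. Cipolloni, Erd\H{o}s and Schr\"oder~\cite{CES} obtained the theorem for general entry laws and $f\in H^{2+\delta}$, and later for real entries~\cite{CESreal} and on mesoscopic scales~\cite{CESmeso}. Very recently the variance of eigenvalue counts was determined as well~\cite{CEK1,CEK2}. The proofs for general entries and non-analytic $f$ rest on local laws and Dyson Brownian motion, and so on the fact that each index is coupled to many others.

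This paper concerns the opposite situation, in which the indices are the sites of a lattice and each site has boundedly many neighbours. The basic example is the \emph{non-Hermitian Anderson model}
\begin{equation}\label{eq:anderson}
 (H\psi)(x)=\sum_{y\colon\abs{y-x}=1}\psi(y)+V_x\psi(x),\qquad x\in\{1,\dots,L\}^d,
\end{equation}
with i.i.d.\ complex $V_x$. It describes waves in a medium with random gain and loss; see~\cite{TME,HS} for numerical studies. Our main result states that for $d\le2$ and $n=L^d$,
\begin{equation}\label{eq:intro}
 \frac1{\sqrt n}\Bigl(\sum_{i=1}^n f(\sigma_i)-\E\sum_{i=1}^n f(\sigma_i)\Bigr)\Longrightarrow N(0,v(f)).
\end{equation}
The disorder may be arbitrarily weak, and the class of test functions contains that of~\cite{CES}. In contrast to the i.i.d.\ case, the normalisation by $\sqrt n$ is needed: for a complex Gaussian potential, for instance, $v(f)>0$ for every non-zero real $f\in C^2_c(\CC)$.

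For real potentials, theorems like~\eqref{eq:intro} were proved in~\cite{KP} for $d=1$ and in~\cite{GW} for higher dimensions. There one can use that the diagonal entries of $f(H)$ depend only weakly on distant values of the potential when $f$ is regular. Non-normal matrices have no such functional calculus. In one dimension transfer matrices are a substitute, and Goldsheid and Khoruzhenko~\cite{GK1,GK2} used them to find the limiting spectra of the Hatano--Nelson model~\cite{HN} and of random non-Hermitian Jacobi matrices. For band matrices of growing width, see~\cite{Han} for the circular law and~\cite{Jana} for a central limit theorem with analytic test functions. We know of no earlier central limit theorem for non-analytic statistics of~\eqref{eq:anderson} with a complex potential in dimension $d\ge2$. The case $d=2$ is the main content of this paper.

Let us describe the proof. Following Girko~\cite{Girko}, we write
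\begin{equation}\label{eq:girko}
 \sum_i f(\sigma_i)=\frac1{2\pi}\int_{\CC}\Delta f(z)\log\abs{\det(H-z)}\,\dif^2z,\qquad f\in C_c^2(\CC).
\end{equation}
We then treat $\log\abs{\det(H-z)}$ like the free energy of a disordered system. The usual route to a central limit theorem for such a quantity is stabilisation~\cite{Penrose}: one shows that the effect of resampling a site is nearly determined by a large neighbourhood of it. Here this would be a localisation statement about the resolvent inside the spectrum, which we neither assume nor prove.

The first step is a \emph{surface law}. Cutting the lattice along an interface of $m$ sites changes the log-determinant by $O(m)$, with exponential tails and without logarithmic loss. The randomness of the potential controls principal minors, as in~\cite{AM}, but a cut also involves non-principal ones. We bridge this gap with the inequality
\begin{equation}\label{eq:minors}
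 \sum_{\abs I=\abs J}\abs{\det S_{I,J}}^2\le e^m\sum_I\abs{\det S_{I,I}}^2,\qquad S=S^{\mathsf T}\in\CC^{m\times m}.
\end{equation}
To prove it we add diagonal noise to $S$ while removing a regularisation of the determinant. This is a form of the method of characteristics used for regularised determinants in~\cite{BGNTW,DHK}.

The second step uses the dimension. In the plane, the surface cost of a square of side $R$ is $O(R)$, exactly the size of the fluctuations inside it, so the surface law does not by itself decouple the squares. The same borderline appears in the Imry--Ma phenomenon~\cite{IM}. Aizenman and Wehr~\cite{AW} resolved it by observing that a variable bounded by $CR$ cannot be asymptotically Gaussian on scale $R$, unless the limit is zero. We apply their observation to the interaction between a square and its exterior. The Hoeffding decomposition provides a scale at which this interaction is, given the exterior, almost a sum of independent terms. It is therefore $o(R)$. For other developments of the Imry--Ma idea see~\cite{DHP}, and for a central limit theorem in the random field Ising model see~\cite{Chatterjee}.

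The method has definite limits. For $d\ge3$ we obtain the order of the variance but not the limit law. We do not treat potentials with atoms, indicator test functions, or non-symmetric hopping as in the Hatano--Nelson model. Section~\ref{sec:sym} shows that some restriction on the hopping is necessary.

\subsection*{Notations and conventions}
We write $\norm{\xi}_p=(\E\abs\xi^p)^{1/p}$. Lattice distances are taken in the maximum norm. For a matrix $M$, the submatrix with rows $I$ and columns $J$ is $M_{I,J}$, and $M_I=M_{I,I}$. The empty determinant equals one. The constants $C,c>0$ may change from line to line. They depend only on the parameters $d,r,\alpha,K$ introduced below and, where one is present, on the test function.

\section{Main results}

Fix a dimension $d\ge1$ and a range $r\ge1$. Let $\cN$ be the set of $e\in\Z^d$ with $0<\abs{e}_\infty\le r$ whose first non-zero coordinate is positive. To each $x\in\Z^d$ attach $\omega_x=(V_x,t_x)$, where $V_x\in\CC$ and $t_x=(t_{x,e})_{e\in\cN}\in\CC^{\cN}$.

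\begin{assumption}\label{ass}
The $\omega_x$ are i.i.d.\ copies of a pair $(V,t)$ in which $V$ is independent of $t$. There are $\alpha\in(0,1]$ and $K<\infty$ such that
\begin{equation}\label{eq:ass}
 \sup_{a\in\CC}\Prob(\abs{V-a}\le\epsilon)\le K\epsilon^\alpha\quad\text{for all }\epsilon>0,\qquad \E\abs V^\alpha+\E\abs t^\alpha\le K.
\end{equation}
\end{assumption}

For example, $V$ may have a bounded density in the plane, on a line or on a circle. The hopping $t$ may be deterministic.

Let $\Lambda=\Lambda_L=\{1,\dots,L\}^d$ and $n=L^d$. The matrix $H\in\CC^{\Lambda\times\Lambda}$ has the entries
\[
 H_{xx}=V_x,\qquad H_{x,x+e}=H_{x+e,x}=t_{x,e}\quad(e\in\cN),
\]
and all other entries vanish. With \emph{open} boundary conditions we drop the bonds that leave $\Lambda$. With \emph{periodic} boundary conditions we assume $L>2r$ and compute sums and distances modulo $L$. In both cases $H=H^{\mathsf T}$. We denote its eigenvalues by $\sigma_1,\dots,\sigma_n$.

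A \emph{test function} is a function of the form
\begin{equation}\label{eq:test}
 f(w)=\int\log\abs{w-z}\,\nu_f(\dif z),
\end{equation}
where $\nu_f$ is a finite real signed measure with compact support. Examples are the real, compactly supported functions in $C^2$ or $H^2$, for which $\nu_f=\Delta f\,\dif^2z/2\pi$, and the functions $\log\abs{w-z}$. We will see that all $f(\sigma_i)$ are almost surely finite and that their sum has all moments. Put
\[
 X_L(f):=\frac1{\sqrt n}\Bigl(\sum_{i=1}^n f(\sigma_i)-\E\sum_{i=1}^n f(\sigma_i)\Bigr).
\]

\begin{theorem}[Central limit theorem]\label{thm}
Let $d\in\{1,2\}$ and let Assumption~\ref{ass} hold. For all $z,w\in\CC$ the limit
\begin{equation}\label{eq:kernel}
 \Gamma(z,w):=\lim_{L\to\infty}\frac1n\Cov\bigl(\log\abs{\det(H-z)},\log\abs{\det(H-w)}\bigr)
\end{equation}
exists and is the same for open and periodic boundary conditions. The kernel $\Gamma$ is bounded on $\CC^2$. For every test function $f$, the variable $X_L(f)$ converges in distribution, with all moments, to a centred Gaussian of variance
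\begin{equation}\label{eq:var}
 v(f)=\iint\Gamma(z,w)\,\nu_f(\dif z)\,\nu_f(\dif w).
\end{equation}
Moreover, there is a locally bounded function $u$ on $\CC$ such that
\begin{equation}\label{eq:mean}
 \E\sum_{i=1}^n f(\sigma_i)=n\int u\,\dif\nu_f+O(L^{d-1}).
\end{equation}
\end{theorem}

The variance $v(f)$ can vanish, for example if the entries are bounded and $f$ is supported far from the origin. For unbounded potentials we have a simple criterion for positivity, valid in all dimensions.

\begin{proposition}[Order of the variance]\label{prop:order}
Let $d\ge1$ be arbitrary, let Assumption~\ref{ass} hold, and let $f$ be a test function. Then $\sup_L\norm{X_L(f)}_p<\infty$ for all $p<\infty$, and~\eqref{eq:mean} holds. If $V$ is unbounded and $f(V)$ is not almost surely constant, then $\liminf_{L\to\infty}\Var X_L(f)>0$.
\end{proposition}

Test functions form a vector space, so the Cram\'er--Wold device gives the joint limit.

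\begin{corollary}
In the setting of Theorem~\ref{thm}, the vector $(X_L(f_1),\dots,X_L(f_k))$ converges to a centred Gaussian vector with covariances $\iint\Gamma\,\dif\nu_{f_i}\,\dif\nu_{f_j}$. In particular, the field
\[
 z\longmapsto n^{-1/2}\bigl(\log\abs{\det(H-z)}-\E\log\abs{\det(H-z)}\bigr)
\]
converges in finite-dimensional distributions on all of $\CC$ to the centred Gaussian field with covariance $\Gamma$.
\end{corollary}

\begin{remark}
For i.i.d.\ matrices the centred log-determinant converges, without normalisation, to a logarithmically correlated field, which has no pointwise values~\cite{RV,CES}. Here the fluctuations are larger by a factor $\sqrt n$, and the limiting field is defined at each point. No spectral parameter is excluded. Thus the corollary also applies to the log-determinant of the self-adjoint planar Anderson model at every real energy.
\end{remark}

\subsection{The role of the symmetry}\label{sec:sym}
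Theorem~\ref{thm} fails if the condition $H=H^{\mathsf T}$ is dropped. Consider the one-way model of Feinberg and Zee~\cite{FZ} on a ring of $L$ sites: $H_{xx}=V_x$ and $H_{x,x+1}=1$, with no other entries. Let $V$ be uniform on the unit circle, so that~\eqref{eq:ass} holds with $\alpha=1$. Then
\[
 \det(H-z)=\prod_{x=1}^L(V_x-z)-(-1)^L .
\]
For $0<\abs z<1$, the sum $s_L=\sum_x\log\abs{V_x-z}$ has centred i.i.d.\ terms of some variance $\tau^2>0$. If $\abs{s_L}\ge1$, then $\log\abs{\det(H-z)}$ differs from $\max(s_L,0)$ by at most one. Hence
\[
 L^{-1/2}\log\abs{\det(H-z)}\Longrightarrow\max(\tau Z,0),\qquad Z\sim N(0,1),
\]
and no centring produces a Gaussian limit.

\section{Proof strategy}

From now on Assumption~\ref{ass} is in force and a test function $f$ is fixed. For $A\subset\Lambda$ define
\[
 F_A(z):=\log\abs{\det(H_A-z)},\qquad \Phi_A:=\int F_A(z)\,\nu_f(\dif z).
\]
Both depend only on $\omega_A=(\omega_x)_{x\in A}$, and $\Phi_\Lambda$ is the linear statistic. For disjoint $A,B\subset\Lambda$, the \emph{interface} $\partial(A,B)$ consists of the sites of either set that lie within distance $r$ of the other. If $A$ is a cube of side $R$, then
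\begin{equation}\label{eq:interface}
 \abs{\partial(A,B)}\le CR^{d-1}.
\end{equation}

The first ingredient holds in every dimension.

\begin{proposition}[Surface law]\label{prop:surface}
For all disjoint $A,B\subset\Lambda$, all $x\in\Lambda$, $z\in\CC$ and $p\ge1$,
\begin{align}
 \norm{F_{A\cup B}(z)-F_A(z)-F_B(z)}_p&\le C\bigl(\abs{\partial(A,B)}+p\bigr),\label{eq:surface}\\
 \norm{F_{\{x\}}(z)-\log\max(1,\abs z)}_p&\le Cp.\label{eq:single}
\end{align}
The constant does not depend on $z$, $L$ or the boundary condition.
\end{proposition}

It is essential that the right side of~\eqref{eq:surface} is a sum and not a product. After division by the size of a growing interface, every limit in distribution is then a bounded random variable.

For $R\ge1$, let $\cP_R$ be the partition of $\Lambda$ by the cubes $Ra+\{1,\dots,R\}^d$, $a\in\Z^d$. A cell is \emph{complete} if it is a whole cube, and $\cP_R^\circ$ denotes the set of complete cells. The other cells contain at most $dRL^{d-1}$ sites in total. If $L\ge R+r$, then for either boundary condition the matrices $H_B$, $B\in\cP_R^\circ$, are independent copies of the open matrix on $\Lambda_R$.

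\begin{proposition}[Asymptotic additivity]\label{prop:add}
Let $d\le2$. For every $\epsilon>0$ there is an $R$ such that, for both boundary conditions,
\[
 \limsup_{L\to\infty}\frac1n\Var\Bigl(\Phi_\Lambda-\sum_{B\in\cP_R^\circ}\Phi_B\Bigr)\le\epsilon.
\]
\end{proposition}

In Section~\ref{sec:clt} we deduce Theorem~\ref{thm} from these two propositions, which are proved in Sections~\ref{sec:surface} and~\ref{sec:add}. The lower bound in Proposition~\ref{prop:order} is proved in Appendix~\ref{app}.

\section{Central limit theorem for linear statistics}\label{sec:clt}

\subsection{A priori bounds}
In this subsection and the next, $d$ is arbitrary. Removing sites one at a time in Proposition~\ref{prop:surface} shows that $\norm{F_A(z)}_p$ is locally bounded in $z$. Hence $\int\abs{F_\Lambda}\,\dif\abs{\nu_f}<\infty$ almost surely. Each function $z\mapsto\log\abs{\sigma_i-z}$ is bounded above on the support of $\nu_f$, and their sum is $F_\Lambda$. So each of them is $\abs{\nu_f}$-integrable, and $\Phi_\Lambda=\sum_if(\sigma_i)$.

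By Minkowski's inequality,
\begin{equation}\label{eq:surfacePhi}
 \norm{\Phi_{A\cup B}-\Phi_A-\Phi_B}_p\le C\bigl(\abs{\partial(A,B)}+p\bigr).
\end{equation}
Let $\E_A$ denote integration over $\omega_A$, and put $D_x=1-\E_{\{x\}}$. For $x\in A$ we have $D_x\Phi_A=D_x(\Phi_A-\Phi_{A\setminus\{x\}}-\Phi_{\{x\}})+D_x\Phi_{\{x\}}$, and likewise for $F_A(z)$. Since $D_x$ annihilates constants,
\begin{equation}\label{eq:influence}
 \norm{D_x\Phi_A}_p\le Cp,\qquad \sup_{z\in\CC}\norm{D_xF_A(z)}_p\le Cp.
\end{equation}

Reveal the sites of a set $A$ one at a time. The increments of the Doob martingale of a function $g$ are conditional expectations of the $D_xg$. Burkholder's inequality~\cite{Burkholder} and the triangle inequality in $L^{p/2}$ therefore give
\begin{equation}\label{eq:burk}
 \norm{g-\E_Ag}_p\le C_p\Bigl(\sum_{x\in A}\norm{D_xg}_p^2\Bigr)^{1/2},\qquad 2\le p<\infty,
\end{equation}
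with $C_2=1$. Consequently
\begin{equation}\label{eq:apriori}
 \sup_L\norm{X_L(f)}_p<\infty,\qquad \sup_{z\in\CC}\Var F_\Lambda(z)\le Cn.
\end{equation}

\subsection{The expectation}
Let $a_L(z)=L^{-d}\,\E F_{\Lambda_L}(z)$ with open boundary conditions. Divide $\Lambda_{kL}$ into $k^d$ cubes of side $L$ and detach them one after another. By~\eqref{eq:interface} and~\eqref{eq:surface}, each step changes the expectation by at most $CL^{d-1}$. Hence $\abs{a_{kL}-a_L}\le C/L$. Comparing $a_L$ and $a_{L'}$ with $a_{LL'}$ shows that $a_L$ converges to a function $u$, and that $\abs{a_L-u}\le C/L$. This function is locally bounded because $a_1$ is. Integrating against $\nu_f$ gives~\eqref{eq:mean} in the open case.

In the periodic case, remove one at a time the $O(L^{d-1})$ sites outside $\Lambda_{L-r}$. Each removal changes $\E\Phi$ by $O(1)$, and what remains is the open matrix on $\Lambda_{L-r}$. This gives~\eqref{eq:mean} again. Together with~\eqref{eq:apriori} it proves Proposition~\ref{prop:order}, except for the lower bound.

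\subsection{The variance and the limit law}
\begin{proof}[Proof of Theorem~\ref{thm}]
Given $\epsilon>0$, take $R$ from Proposition~\ref{prop:add} and put
\[
 Y_L=n^{-1/2}\sum_{B\in\cP_R^\circ}(\Phi_B-\E\Phi_B),\qquad v_R=R^{-d}\Var\Phi_{\Lambda_R},
\]
where $\Lambda_R$ has open boundary conditions. The summands are i.i.d., so $Y_L\Rightarrow N(0,v_R)$ and $\norm{Y_L}_2^2\to v_R$. Moreover $\limsup_L\norm{X_L(f)-Y_L}_2\le\sqrt\epsilon$.

All limit points of $\norm{X_L(f)}_2$, for both boundary conditions, thus lie within $\sqrt\epsilon$ of $\sqrt{v_R}$. As $\epsilon$ is arbitrary, they coincide. Call their common value $\sqrt{v(f)}$. For real $\lambda$ we obtain
\[
 \limsup_{L\to\infty}\,\abs[\big]{\E e^{\ii\lambda X_L(f)}-e^{-\lambda^2v(f)/2}}\le2\abs\lambda\sqrt\epsilon .
\]
This proves convergence in distribution. The moments converge by~\eqref{eq:apriori}.

Applying this to the measures $\delta_z$, $\delta_w$ and $\delta_z+\delta_w$ shows that the limit~\eqref{eq:kernel} exists. The second bound in~\eqref{eq:apriori} shows that $\Gamma$ is bounded, and it gives~\eqref{eq:var} by bounded convergence.
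\end{proof}

\section{Surface law for the log-determinant}\label{sec:surface}

For $S\in\CC^{m\times m}$ define
\[
 \vol(S):=\det(1+SS^*)^{1/2}.
\]
This is the norm of the exterior product of the rows of the $m\times2m$ matrix $(1\;\;S)$. By the Cauchy--Binet formula, $\vol(S)^2$ is the left side of~\eqref{eq:minors}.

\subsection{Minors of a complex symmetric matrix}
\begin{lemma}\label{lem:minors}
If $S=S^{\mathsf T}\in\CC^{m\times m}$, then $\vol(S)^2\le e^m\sum_I\abs{\det S_I}^2$. In particular,
\begin{equation}\label{eq:maxminor}
 \max_I\abs{\det S_I}\le\vol(S)\le(2e)^{m/2}\max_I\abs{\det S_I}.
\end{equation}
\end{lemma}

\begin{proof}
For $w\in\CC^m$ and $\eta>0$ let
\[
 Y=S+\diag(w),\qquad Q=(YY^*+\eta^2)^{-1},\qquad \varphi(w,\eta)=\log\det(YY^*+\eta^2),
\]
and put $\rho_j=\eta Q_{jj}$. Then $\partial_\eta\varphi=2\sum_j\rho_j$ and $\partial_{w_j}\varphi=(Y^*Q)_{jj}$. One more derivative gives
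\[
 \partial_{\bar w_j}\partial_{w_j}\varphi=Q_{jj}\,(1-Y^*QY)_{jj}=\eta^2\,Q_{jj}\,\bigl((Y^*Y+\eta^2)^{-1}\bigr)_{jj}.
\]
Since $Y$ is symmetric, $Y^*Y$ is the entrywise complex conjugate of $YY^*$. The two diagonal entries on the right are real, so they are equal. Thus $\partial_{\bar w_j}\partial_{w_j}\varphi=\rho_j^2$.

Let $W$ be a vector of $m$ independent standard complex Gaussians. For $0<\tau<1$, the heat equation yields
\[
 \frac{\dif}{\dif\tau}\,\E\varphi(\sqrt\tau\,W,1-\tau)=\E\sum_{j=1}^m(\rho_j^2-2\rho_j)\ge-m .
\]
The differentiation is justified because $\varphi$ has bounded derivatives when $\eta$ stays away from zero. Integrating and then using Jensen's inequality, we find
\[
 \log\vol(S)^2-m\le\E\varphi(\sqrt\tau\,W,1-\tau)\le\log\E e^{\varphi(\sqrt\tau\,W,1-\tau)}.
\]
The function $e^\varphi$ is a polynomial in $w,\bar w,\eta$. Letting $\tau\to1$ gives
\[
 \vol(S)^2\le e^m\,\E\abs{\det(S+\diag W)}^2.
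\]
Finally,
\begin{equation}\label{eq:expand}
 \det(S+\diag w)=\sum_I\det S_I\prod_{j\notin I}w_j,
\end{equation}
and the monomials $\prod_{j\notin I}W_j$ are orthonormal.
\end{proof}

\subsection{Averaging over the potential}
Set $s=\alpha/4$. The next lemma is a multi-site form of the fractional moment bound of Aizenman and Molchanov~\cite{AM}.

\begin{lemma}\label{lem:frac}
Let $P\ne0$ be a polynomial in $m$ variables, of degree at most one in each, and let $[P]$ be the largest modulus of its coefficients. If $V_1,\dots,V_m$ are independent copies of $V$, then
\[
 \E\Bigl(\frac{\abs{P(V_1,\dots,V_m)}}{[P]}\Bigr)^{\pm s}\le C^m.
\]
\end{lemma}

\begin{proof}
The bound for the positive power follows from $\abs P\le[P]\prod_j(1+\abs{V_j})$.

Since $2s<\alpha$, assumption~\eqref{eq:ass} gives $\sup_a\E\abs{V-a}^{-2s}\le C$. For $\abs a\ge1$, split according to whether $\abs V\le\abs a/2$. The Cauchy--Schwarz and Markov inequalities give
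\[
 \E\abs{V-a}^{-s}\le(2/\abs a)^s+C\,\Prob(\abs V>\abs a/2)^{1/2}\le C\abs a^{-s}.
\]
Hence $\E\abs{bV+b'}^{-s}\le C\max(\abs b,\abs{b'})^{-s}$ for all $b,b'\in\CC$. Now write $P=V_mP_1+P_0$, where $P_0,P_1$ do not involve $V_m$, and choose $i$ with $[P_i]=[P]$. Integration over $V_m$ gives $\E\abs P^{-s}\le C\,\E\abs{P_i}^{-s}$. Induction on $m$ completes the proof.
\end{proof}

In particular, for fixed $z$ all matrices $H_A-z$ are almost surely invertible. Combining the two lemmas with~\eqref{eq:expand} gives, for every symmetric $S\in\CC^{m\times m}$ with $m\ge1$,
\begin{equation}\label{eq:key}
 \E\exp\Bigl(s\,\abs[\Big]{\log\frac{\abs{\det(S+\diag(V_1,\dots,V_m))}}{\vol(S)}}\Bigr)\le C^m .
\end{equation}
The constant does not depend on $S$. We also use the implication
\begin{equation}\label{eq:tail}
 \E e^{c\abs\xi}\le C^m\quad\Longrightarrow\quad\norm\xi_p\le C'(m+p)\quad\text{for all }p\ge1,
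\end{equation}
which holds because $\Prob(c\abs\xi>m\log C+y)\le e^{-y}$ for $y\ge0$.

\subsection{Proof of Proposition~\ref{prop:surface}}
The bound~\eqref{eq:single} follows from Lemma~\ref{lem:frac} with $m=1$ and~\eqref{eq:tail}.

For~\eqref{eq:surface}, let $I=\partial(A,B)$ and $m=\abs I$. If $m=0$, the left side vanishes. Otherwise put $I_A=I\cap A$ and $A^\circ=A\setminus I$, and similarly for $B$. Write $Y=H-z$ and $\mathbf V_J=\diag(V_x)_{x\in J}$. Define
\[
 S_A=Y_{I_A}-\mathbf V_{I_A}-Y_{I_A,A^\circ}(Y_{A^\circ})^{-1}Y_{A^\circ,I_A},
\]
and define $S_B$ in the same way. Let $T\in\CC^{I\times I}$ contain the entries of $H$ that join $I_A$ and $I_B$, and zeros elsewhere. Set
\[
 S_0=S_A\oplus S_B,\qquad S=S_0+T.
\]
These matrices are symmetric and jointly independent of $(V_x)_{x\in I}$.

No bond joins $A^\circ$ to $B$, or $B^\circ$ to $A$. Schur's formula therefore gives
\[
 \det Y_A=\det Y_{A^\circ}\det(S_A+\mathbf V_{I_A}),\qquad
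 \det Y_{A\cup B}=\det Y_{A^\circ}\det Y_{B^\circ}\det(S+\mathbf V_I),
\]
and the analogue of the first identity for $B$. Since $\vol(S_0)=\vol(S_A)\vol(S_B)$,
\begin{equation}\label{eq:four}
\begin{split}
 F_{A\cup B}-F_A-F_B={}&\log\frac{\abs{\det(S+\mathbf V_I)}}{\vol(S)}-\log\frac{\abs{\det(S_A+\mathbf V_{I_A})}}{\vol(S_A)}\\
 &-\log\frac{\abs{\det(S_B+\mathbf V_{I_B})}}{\vol(S_B)}+\log\frac{\vol(S)}{\vol(S_0)}.
\end{split}
\end{equation}
Condition on everything except $(V_x)_{x\in I}$ and apply~\eqref{eq:key}. By~\eqref{eq:tail}, each of the first three terms has $L^p$ norm at most $C(m+p)$.

For the last term, note that
\[
 (1\;\;S)=(1\;\;S_0)\begin{pmatrix}1&T\\0&1\end{pmatrix}.
\]
Hence $\vol(S)/\vol(S_0)$ is at most the product of the $m$ largest singular values of the block matrix. In terms of the singular values $s_j(T)$, this product is at most
\[
 \prod_{j=1}^m(1+s_j(T))\le2^{m/2}\vol(T).
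\]
Replacing $T$ by $-T$ gives the same bound for the inverse ratio. Each bond appears twice in $T$ and has both endpoints in $I$, so Hadamard's inequality yields
\[
 \vol(T)\le\prod_{x\in I}\Bigl(1+\sum_{y\in I}\abs{T_{xy}}^2\Bigr)^{1/2}\le\prod_{x\in I}(1+\abs{t_x}^2)^{\abs\cN}.
\]
The factors on the right are independent. With $c=\alpha/(2\abs\cN)$ we get $\E\vol(T)^c\le C^m$. Thus~\eqref{eq:tail} also applies to the last term of~\eqref{eq:four}. \qed

\section{Asymptotic additivity in dimension at most two}\label{sec:add}

\subsection{An inequality of Aizenman--Wehr type}
The following lemma puts the contradiction found in~\cite{AW} into the form we need. It is valid in every dimension.

\begin{lemma}\label{lem:AW}
For all $C_0,\delta>0$ there is an integer $M\ge2$ with the following property. Let $B$ be a cube of side $R=k\ell$ with $k\ge M$, tiled by $k^d$ cubes $Q$ of side $\ell$. Let $g$ be a real function of $\omega_B$ and of an independent random element $\theta$. Assume that
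\begin{equation}\label{eq:AWhyp}
 \norm g_p\le C_0(R^{d/2}+p)\quad(p\ge2),\qquad\norm{D_xg}_4\le C_0\quad(x\in B).
\end{equation}
Put $g^\circ=g-\E[g\mid\theta]$ and $g_Q=\E[g^\circ\mid\omega_Q,\theta]$. Then
\begin{equation}\label{eq:AW}
 \norm{g^\circ}_2^2\le\delta R^d+M\,\norm[\Big]{g^\circ-\sum_Qg_Q}_2^2 .
\end{equation}
\end{lemma}

\begin{proof}
Constants in this proof may depend on $C_0$. Suppose that there is a counterexample for each $M$, and let $M\to\infty$ along these counterexamples. Then $k,R\to\infty$. Define
\[
 \xi=R^{-d/2}g^\circ,\qquad\xi_Q=R^{-d/2}g_Q,\qquad\zeta=\sum_Q\xi_Q.
\]
By~\eqref{eq:burk}, $\norm\xi_2\le C_0$. The failure of~\eqref{eq:AW} therefore implies
\begin{equation}\label{eq:contra}
 \norm{\xi-\zeta}_2^2\le C_0^2/M\to0,\qquad\liminf\norm\zeta_2^2\ge\delta.
\end{equation}

Given $\theta$, the $\xi_Q$ are independent and centred. Since $\E_Qg_Q=0$ and $\norm{D_xg_Q}_4\le C_0$, inequality~\eqref{eq:burk} gives $\norm{\xi_Q}_4\le Ck^{-d/2}$. The conditional variance $w=\sum_Q\E[\xi_Q^2\mid\theta]$ thus satisfies $\norm w_2\le C$ and $\E w=\norm\zeta_2^2$. Along a subsequence, $w$ converges in distribution to some $w_\infty\ge0$. By uniform integrability, $\E w_\infty\ge\delta$.

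Compare each conditional characteristic function of $\xi_Q$ with that of a Gaussian of the same variance. For real $\lambda$ this gives
\[
 \E\,\abs[\big]{\E[e^{\ii\lambda\zeta}\mid\theta]-e^{-\lambda^2w/2}}\le C\abs\lambda^3\sum_Q\E\abs{\xi_Q}^3\le C\abs\lambda^3k^{-d/2}\to0.
\]
So $\zeta$ converges in distribution to $\sqrt{w_\infty}\,Z$, where $Z$ is a standard Gaussian independent of $w_\infty$. By~\eqref{eq:contra}, so does $\xi$.

On the other hand, $\norm\xi_p\le2C_0(1+pR^{-d/2})$ by~\eqref{eq:AWhyp}. For every fixed $p\ge2$, Fatou's lemma now gives
\[
 \sqrt\delta\,\norm Z_p\le\norm{\sqrt{w_\infty}}_p\norm Z_p=\norm{\sqrt{w_\infty}\,Z}_p\le2C_0.
\]
This is impossible, because $\norm Z_p\to\infty$ as $p\to\infty$.
\end{proof}

\subsection{Locality of the Hoeffding decomposition}
Assume from now on that $d\le2$. This is used only through the inequality $R^{d-1}\le R^{d/2}$.

We recall the decomposition of Hoeffding and of Efron and Stein~\cite{Hoeffding,ES}. The operators
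\[
 \Pi_U=\E_{\Lambda\setminus U}\prod_{x\in U}D_x,\qquad U\subset\Lambda,
\]
are mutually orthogonal projections in $L^2$ whose sum is the identity. For every $B\subset\Lambda$,
\begin{equation}\label{eq:hoeff}
 1-\E_B=\sum_{U\colon U\cap B\ne\emptyset}\Pi_U .
\end{equation}

Let $N_\ell(U)$ be the number of cells of $\cP_\ell$ that meet $U$. Suppose that $\ell$ divides $R$ and that $B\in\cP_R^\circ$, and take $\theta=\omega_{\Lambda\setminus B}$ in Lemma~\ref{lem:AW}. Then $g_Q$ is the sum of $\Pi_Ug$ over the sets with $\emptyset\ne U\cap B\subset Q$. The conclusion~\eqref{eq:AW} becomes
\begin{equation}\label{eq:AW2}
 \norm{(1-\E_B)g}_2^2\le\delta R^d+M\sum_{U\colon N_\ell(U\cap B)\ge2}\norm{\Pi_Ug}_2^2 .
\end{equation}

We apply this to the two functions
\begin{equation}\label{eq:twog}
 h_B=\Phi_\Lambda-\Phi_B-\Phi_{\Lambda\setminus B},\qquad \widetilde h_B=(1-\E_B)(1-\E_{\Lambda\setminus B})h_B .
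\end{equation}
By~\eqref{eq:interface}, \eqref{eq:surfacePhi} and~\eqref{eq:influence}, $h_B$ satisfies~\eqref{eq:AWhyp}. So does $\widetilde h_B$, since $\E_B$ and $\E_{\Lambda\setminus B}$ are contractions in $L^p$ that commute with $D_x$. The constant $C_0$ can be chosen independently of $L$, $R$, $B$ and the boundary condition, and we fix it.

The failure of $\Phi_\Lambda$ to be a sum over the cells of $\cP_\ell$ is measured by
\[
 \cE_\ell=\cE_\ell(\Lambda):=\sum_{U\ne\emptyset}(N_\ell(U)-1)\norm{\Pi_U\Phi_\Lambda}_2^2 .
\]
By~\eqref{eq:hoeff} and~\eqref{eq:influence},
\begin{equation}\label{eq:E1}
 \cE_1\le\sum_U\abs U\,\norm{\Pi_U\Phi_\Lambda}_2^2=\sum_{x\in\Lambda}\norm{D_x\Phi_\Lambda}_2^2\le Cn.
\end{equation}
If $\ell$ divides $R$, then $N_\ell(U)-N_R(U)=\sum_{B\in\cP_R}(N_\ell(U\cap B)-1)_+$. Therefore
\begin{equation}\label{eq:gap}
 \sum_{B\in\cP_R}\ \sum_{U\colon N_\ell(U\cap B)\ge2}\norm{\Pi_U\Phi_\Lambda}_2^2\le\cE_\ell-\cE_R ,
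\end{equation}
and in particular $\cE_R\le\cE_\ell$.

\begin{lemma}\label{lem:local}
For every $\epsilon>0$ there are $\ell$ and $L_0$ such that $\cE_\ell(\Lambda_L)\le\epsilon L^d$ for all $L\ge L_0$ and both boundary conditions.
\end{lemma}

\begin{proof}
Take $M$ from Lemma~\ref{lem:AW} with $\delta=\epsilon/3$. Let $\ell\ge1$ be arbitrary and $R=M\ell$. Define $\widetilde h_B$ by~\eqref{eq:twog} for every $B\in\cP_R$. The operator $(1-\E_B)(1-\E_{\Lambda\setminus B})$ annihilates $\Phi_B$ and $\Phi_{\Lambda\setminus B}$. So $\widetilde h_B$ is the sum of $\Pi_U\Phi_\Lambda$ over the sets $U$ that meet both $B$ and its complement. It follows that
\[
 \sum_{B\in\cP_R}\norm{\widetilde h_B}_2^2=\sum_{U\colon N_R(U)\ge2}N_R(U)\norm{\Pi_U\Phi_\Lambda}_2^2\ge\cE_R .
\]
For complete cells we bound $\norm{\widetilde h_B}_2^2$ by~\eqref{eq:AW2}, using $\E_B\widetilde h_B=0$, and sum with~\eqref{eq:gap}. For the other cells we use $\norm{\widetilde h_B}_2^2\le\sum_{x\in B}\norm{D_x\Phi_\Lambda}_2^2\le C\abs B$. The result is
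\[
 \cE_{M\ell}\le\delta n+M(\cE_\ell-\cE_{M\ell})+CM\ell\,L^{d-1}.
\]
Average this over $\ell=1,M,\dots,M^{J-1}$. The left side is always at least $\cE_{M^J}$, and the middle term telescopes. With~\eqref{eq:E1} we get
\[
 \frac{\cE_{M^J}}{n}\le\delta+\frac{CM}{J}+\frac{CM^J}{L}.
\]
Choose first $J$ and then $L_0$ so that each of the last two terms is at most $\epsilon/3$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:add}}
Let $\delta=\epsilon/5$ and take $M$ from Lemma~\ref{lem:AW}. Apply Lemma~\ref{lem:local} with $\delta/M$ in place of $\epsilon$ to obtain $\ell$ and $L_0$. Let $R\ge\max(M\ell,L_0)$ be a multiple of $\ell$, and let $L\ge R+2r$. Put
\[
 \Psi=\Phi_\Lambda-\sum_{B\in\cP_R^\circ}\Phi_B .
\]
Every non-empty set meets some cell, so~\eqref{eq:hoeff} gives the Efron--Stein inequality
\[
 \Var\Psi\le\sum_{B\in\cP_R}\norm{(1-\E_B)\Psi}_2^2 .
\]
If $B$ is incomplete, then $(1-\E_B)\Psi=(1-\E_B)\Phi_\Lambda$. These cells contribute at most $CRL^{d-1}$ in total.

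If $B$ is complete, then $(1-\E_B)\Psi=(1-\E_B)h_B$. Also $\Pi_Uh_B=\Pi_U\Phi_\Lambda-\Pi_U\Phi_B$ whenever $U$ meets $B$. Thus~\eqref{eq:AW2} yields
\[
 \norm{(1-\E_B)\Psi}_2^2\le\delta R^d+2M\sum_{U\colon N_\ell(U\cap B)\ge2}\bigl(\norm{\Pi_U\Phi_\Lambda}_2^2+\norm{\Pi_U\Phi_B}_2^2\bigr).
\]
By~\eqref{eq:gap}, the terms $\norm{\Pi_U\Phi_\Lambda}_2^2$ add up, over all $U$ and $B$, to at most $\cE_\ell(\Lambda)\le\delta n/M$. For each $B$, the terms $\norm{\Pi_U\Phi_B}_2^2$ add up to at most $\cE_\ell(\Lambda_R)\le\delta R^d/M$, because $H_B$ is a copy of the open matrix on $\Lambda_R$ and the grids are aligned. Altogether
\[
 \Var\Psi\le5\delta n+CRL^{d-1},
\]
which proves the proposition. \qed

\appendix

\section{Lower bound in Proposition~\ref{prop:order}}\label{app}

Let $V$ be unbounded and $f(V)$ non-constant. We isolate a site by making the potential around it very large.

Choose bounded Borel sets $\Omega_1,\Omega_2\subset\CC$, each containing $V$ with positive probability, such that
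\[
 2b:=\E[f(V)\mid V\in\Omega_1]-\E[f(V)\mid V\in\Omega_2]>0.
\]
The function
\[
 \psi(z)=\E\bigl[\log\abs{V-z}\bigm|V\in\Omega_1\bigr]-\E\bigl[\log\abs{V-z}\bigm|V\in\Omega_2\bigr]
\]
is continuous by~\eqref{eq:ass} and tends to zero at infinity. It is therefore bounded and uniformly continuous. By Fubini's theorem, $\int\psi\,\dif\nu_f=2b$.

Let $B\subset\Lambda$ be a cube of side $2r+1$ with centre $o$. Put $B'=B\setminus\{o\}$, $A=\Lambda\setminus B$ and $G^A=(H_A-z)^{-1}$. Two applications of Schur's formula give
\begin{equation}\label{eq:isolate}
 F_\Lambda(z)=F_{\Lambda\setminus\{o\}}(z)+\log\abs{V_o-z-\Sigma(z)},\qquad \Sigma(z)=h^{\mathsf T}(\mathbf V_{B'}+S(z))^{-1}h,
\end{equation}
where $h=(H_{xo})_{x\in B'}$ and
\[
 S(z)=H_{B'}-\mathbf V_{B'}-z-H_{B',A}G^AH_{A,B'} .
\]
The pair $(h,S(z))$ is independent of $(V_x)_{x\in B}$.

The entries of $G^A$ are tight, uniformly in $A$ and $z$. Indeed, $1/G^A_{xx}-V_x$ does not depend on $V_x$, so $\Prob(\abs{G^A_{xx}}\ge y)\le Ky^{-\alpha}$. For $x\ne x'$, the symmetry of $G^A$ and Schur's formula give
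\[
 (G^A_{xx'})^2=G^A_{xx}\bigl(G^A_{x'x'}-G^{A\setminus\{x\}}_{x'x'}\bigr).
\]
Only boundedly many entries of $G^A$ and hopping terms enter $S(z)$. Hence $\abs h$ and the norm of $S(z)$ are tight, uniformly in $L$, $B$ and $z$ in the support of $\nu_f$.

Let $\mathcal A_y$ be the event that $\abs{V_x}\ge y$ for all $x\in B'$. It has positive probability. Conditionally on $\mathcal A_y$, we have $\Sigma(z)\to0$ in probability as $y\to\infty$, with the same uniformity. By~\eqref{eq:isolate}, we can therefore fix $y$, independently of $L$ and $B$, so that
\[
 \E[\Phi_\Lambda\mid\mathcal A_y,V_o\in\Omega_1]-\E[\Phi_\Lambda\mid\mathcal A_y,V_o\in\Omega_2]=\int\E[\psi(z+\Sigma(z))\mid\mathcal A_y]\,\nu_f(\dif z)\ge b .
\]
Both conditioning events on the left depend only on $\omega_B$ and have fixed positive probability. Hence $\Var(\E[\Phi_\Lambda\mid\omega_B])\ge c_0$, where $c_0>0$ depends on $f$ and the law of $(V,t)$ but not on $L$ or $B$.

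For disjoint cubes $B$, the variables $\E[\Phi_\Lambda\mid\omega_B]-\E\Phi_\Lambda$ are projections of $\Phi_\Lambda$ onto mutually orthogonal subspaces. Therefore
\[
 \Var\Phi_\Lambda\ge c_0\Bigl\lfloor\frac{L}{2r+1}\Bigr\rfloor^d ,
\]
as claimed. \qed

\end{document}
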